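\documentclass[10pt,conference,twocolumn]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{{\cal C}}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\e}{{\rm e}}
\newcommand{\PMEPR}{\mbox{PMEPR}}
\newcommand{\bia}{{\boldsymbol{a}}}
\newcommand{\bib}{{\boldsymbol{b}}}
\newcommand{\bic}{{\boldsymbol{c}}}
\newcommand{\bix}{{\boldsymbol{x}}}

\begin{document}

\title{Large Binary Codes with Bounded PMEPR\\ and Coherence at the Welch Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many binary sequences of length $n$ can have bounded peak-to-mean envelope power ratio (PMEPR) and pairwise inner products of order $\sqrt n$. Earlier constructions give $n$ times a power of $\log n$ sequences at most. We show that this is not a true limit. For every large $n$ there are $n^{3/2}/(\log n)^6$ binary sequences whose PMEPR is below an absolute constant and whose inner products are at most $(1+o(1))\sqrt n$ in magnitude, which meets the Welch bound asymptotically. For $n=2^m$ we also attain exactly the best coherence available from Golay cosets, with polynomially more sequences. The construction places Golay sequences on restrictions that vary with the codeword.
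\end{abstract}

\section{Introduction}
\PARstart{C}{onsider} an orthogonal frequency-division multiplexing (OFDM) symbol whose $n$ subcarriers are modulated by a word $\bia\in\{-1,1\}^n$. Apart from the carrier, its complex envelope is $\bia(z)=\sum_{i=0}^{n-1}a_iz^i$, where $z$ runs through the unit circle. Its {\em peak-to-mean envelope power ratio} is
\[
\PMEPR(\bia)=\frac1n\max_{|z|=1}|\bia(z)|^2,
\]
and $\PMEPR(\C)$ denotes the largest such value in a code $\C$. If the codewords serve as signatures of different users, one also wants a large {\em overloading factor} $|\C|/n$ and a small {\em coherence}
\[
\mu(\C)=\frac1n\max_{\bia\ne\bib\in\C}|\langle\bia,\bib\rangle|.
\]
By the Welch bound \cite{Welch}, $\mu(\C)\ge(1-o(1))/\sqrt n$ whenever the overloading factor tends to infinity. Our question is whether a binary code with coherence of this order and bounded PMEPR can have an overloading factor that grows as a power of $n$.

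This is possible if any one requirement is relaxed. The trace codes of Paterson and Tarokh \cite{PT} have polynomial size and coherence $O(1/\sqrt n)$, but their PMEPR bound is $O((\log n)^2)$. Sharif and Hassibi \cite{SH} obtained very large codes with constant PMEPR, without coherence of this order. If the alphabet may grow with $n$, one can use quadratic chirps of prime length and the classical bounds for theta sums \cite{FJK}.

For binary codes the standard tool is the theorem of Davis and Jedwab \cite{DJ}. It associates with each path on $m$ vertices a coset of the first-order Reed--Muller code of length $n=2^m$ with PMEPR at most $2$. A union of several such cosets has coherence at least $1/\sqrt n$ for even $m$ and at least $\sqrt{2/n}$ for odd $m$. Large families of this and related kinds are sought in \cite{WP,Yu,LZAT,LRS}. Most recently, Li, Riera, and St\u{a}nic\u{a} \cite{LRS} attained the value $1/\sqrt n$ with $18$ cosets for all even $m\ge10$ except $14$. They also showed that for odd $m\ge5$ at most ${m\choose2}(m-2)$ cosets can attain $\sqrt{2/n}$. For even $m$ there can be at most $m\choose2$, since a fixed vertex must have a different neighborhood in each path. To our knowledge, all known binary codes with bounded PMEPR and coherence $O(1/\sqrt n)$ have an overloading factor bounded by a power of $\log n$.

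We answer the question affirmatively. For large $n$ we obtain the following codes, all with PMEPR below one absolute constant.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
length $n$ & coherence at most & size at least\\
\hline
$2^m$, $m$ odd & $\sqrt{2/n}$ & $n^{3/2}/(\log n)^6$\\
$2^m$, $m$ even & $1/\sqrt n$ & $n^{1.23}$\\
arbitrary & $(1+o(1))/\sqrt n$ & $n^{3/2}/(\log n)^6$\\
\hline
\end{tabular}
\end{center}

Our starting point is an idea of Schmidt and Finger \cite{SF}, which builds on Paterson's restriction technique \cite{Pat}. A codeword need not be a Golay sequence as a whole. It suffices that each of its restrictions is one, and the pieces can be chosen independently. In \cite{SF} the pieces arise by fixing binary digits of the subcarrier index. We instead attach to each codeword a line modulo a prime, and we restrict to cubes lying on that line. The lines control the coherence, and the Golay pieces control the envelope.

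Section~\ref{sec:notation} fixes notation and provides two general tools. Section~\ref{sec:sequences} collects the complementary sequences that we need, and Section~\ref{sec:lines} cuts lines into cubes. The codes are constructed in Section~\ref{sec:codes}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Notation and Preliminaries}
\label{sec:notation}
We identify a sequence $X=(X_0\,X_1\cdots X_{g-1})$ with its polynomial $X(z)$. We write $X^*$ for the reversed sequence and put $X_{<s}(z)=\sum_{y<s}X_yz^y$. Logarithms are natural, and $\e(t)=\exp(2\pi\sqrt{-1}\,t)$. Implied constants are absolute unless stated otherwise.

\begin{lemma}
\label{lem:grid}
Let $F(\phi_1,\dots,\phi_r)$ be a trigonometric polynomial of period $1$ in each variable. Suppose that its frequencies in $\phi_\nu$ lie in an interval of length $D_\nu$, a positive integer. Then $\max|F|$ is at most $2^r$ times the maximum of $|F|$ on the grid where each $\phi_\nu$ is a multiple of $1/(7D_\nu)$.
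\end{lemma}
\begin{proof}
For $r=1$ we may shift the frequencies into $[0,D_1]$. Bernstein's inequality gives $|F'|\le2\pi D_1\max|F|$. Moving to the nearest grid point therefore changes $F$ by at most $(\pi/7)\max|F|<\frac12\max|F|$. In general, treat the variables one after another.
\end{proof}

\begin{result}\cite{LM}
\label{res:LM}
Let $u_1,\dots,u_N\in\mathbb R^r$ and $y\in[-1,1]^r$. Let $c_1,\dots,c_N\ge0$ satisfy $\sum_j\exp(-c_j^2/16)\le r/16$. Then there is $y'\in[-1,1]^r$, with at least $r/2$ coordinates equal to $\pm1$, such that $|\langle y'-y,u_j\rangle|\le c_j\|u_j\|_2$ for all $j$.
\end{result}

In \cite{LM} these coordinates are arbitrarily close to $\pm1$, and the form above follows by compactness. The usual iteration gives a weighted version of Spencer's theorem \cite{Spencer}.

\begin{lemma}
\label{lem:signs}
Let $\Gamma$ be a set with at most $G$ elements, and let $u_1,\dots,u_N$ be complex functions on $\Gamma$ of magnitude at most $1$. Suppose that $\lambda_1,\dots,\lambda_N\ge1$ and $\beta\ge1$ satisfy $\sum_j\exp(-\lambda_j^2)\le\beta G$. Then there are signs $\varepsilon_\gamma=\pm1$ with
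\[
\Big|\sum_{\gamma\in\Gamma}\varepsilon_\gamma u_j(\gamma)\Big|=O(\lambda_j\sqrt G)\quad\mbox{for all }j,
\]
where the implied constant depends only on $\beta$.
\end{lemma}
\begin{proof}
Start from the zero vector. As long as $r>0$ coordinates differ from $\pm1$, apply Result~\ref{res:LM} to these coordinates. Use the real and imaginary parts of each $u_j$, both with
\[
c_j=4\sqrt{\lambda_j^2+\log(32\beta G/r)}.
\]
The hypothesis of Result~\ref{res:LM} holds. In round $t=0,1,\dots$ we have $r\le2^{-t}G$, and $r(1+\log(32\beta G/r))$ is increasing in $r$. Hence the real and imaginary parts of the $j$th sum change by at most
\[
c_j\sqrt r\le4\lambda_j\sqrt{2^{-t}G\,(1+t+\log(32\beta))}.
\]
Summing over $t$ completes the proof.
\end{proof}

\section{Complementary Sequences}
\label{sec:sequences}
For $\bic,\bix\in\{0,1\}^k$ define the path form
\[
f_\bic(\bix)=\sum_{\alpha=0}^{k-2}x_\alpha x_{\alpha+1}+\sum_{\alpha=0}^{k-1}c_\alpha x_\alpha .
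\]
The $2^k$ vectors $(-1)^{f_\bic}$ are mutually orthogonal. The next lemma is the familiar Golay bound \cite{Golay,DJ}, in a form that allows each variable to be assigned an arbitrary frequency.

\begin{lemma}
\label{lem:path}
For $k\ge1$ and complex numbers $z_0,\dots,z_{k-1}$ of magnitude $1$,
\[
\Big|\sum_\bix(-1)^{f_\bic(\bix)}\prod_\alpha z_\alpha^{x_\alpha}\Big|\le\sqrt{2^{k+1}}.
\]
\end{lemma}
\begin{proof}
Absorb $\bic$ into the $z_\alpha$. Let $F_i(b)$ be the corresponding sum in the variables $x_0,\dots,x_i$, restricted to $x_i=b$. Then $F_{i+1}(b)=z_{i+1}^b(F_i(0)+(-1)^bF_i(1))$. By induction, $|F_i(0)|^2+|F_i(1)|^2=2^{i+1}$. Take $i=k-1$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Binary sequences $A,B$ of length $g$ form a {\em Golay pair} if $|A(z)|^2+|B(z)|^2=2g$ for $|z|=1$. Such pairs exist for $g=2$ and $g=10$ \cite{Golay}. Fix $r_1,\dots,r_J\in\{2,10\}$, and put $g_0=1$, $g_j=r_1\cdots r_j$, and $g=g_J$. We record the block structure of Turyn's product \cite{Turyn}.

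\begin{lemma}
\label{lem:turyn}
There are Golay pairs $(A_j,B_j)$ of length $g_j$, $0\le j\le J$, with the following property. Write $\A_j=\{A_j,B_j,A_j^*,B_j^*\}$. Then each member of $\A_{j+1}$ is a concatenation of members of $\pm\A_j$.
\end{lemma}
\begin{proof}
Take $A_0=B_0=(1)$. Let $(C,C')$ be a Golay pair of length $r_{j+1}$, and put $C^\pm=(C\pm C')/2$. At each position exactly one of $C^+,C^-$ is nonzero, and $|C^+|^2+|C^-|^2=r_{j+1}$ on the unit circle. Define
\begin{align*}
A_{j+1}(z)&=C^+(z^{g_j})A_j(z)+C^-(z^{g_j})B_j^*(z),\\
B_{j+1}(z)&=C^+(z^{g_j})B_j(z)-C^-(z^{g_j})A_j^*(z).
\end{align*}
These sequences and their reversals have the stated block form. For $|z|=1$ we have $A_j\overline{B_j^*}=z^{1-g_j}A_jB_j=B_j\overline{A_j^*}$. Hence the cross terms cancel in $|A_{j+1}|^2+|B_{j+1}|^2$, and this sum equals $2g_{j+1}$.
\end{proof}

Call an interval of the form $[ig_j,(i+1)g_j)$ a {\em block of level $j$}. On such a block a sequence in $\pm\A_J$ equals $\pm U$ for some $U\in\A_j$, and $|U(z)|\le\sqrt{2g_j}$ for $|z|=1$. Part 1) of the next lemma is Rudin's argument \cite{Rudin}.

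\begin{lemma}
\label{lem:partial}
Let $X\in\pm\A_J$.
\begin{enumerate}
\item For each interval $I\subseteq[0,g)$ and $|z|=1$, we have $|\sum_{y\in I}X_yz^y|=O(\sqrt{|I|})$.
\item There are numbers $\kappa_{j,d,U}(s)\in\{-1,0,1\}$, independent of $z$, such that for $0\le s<g$
\[
X_{<s}(z)=\sum_{j,d,U}\kappa_{j,d,U}(s)\,z^{g_{j+1}\lfloor s/g_{j+1}\rfloor+dg_j}\,U(z).
\]
The sum is over $0\le j<J$, $0\le d\le8$, and $U\in\A_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximal blocks contained in $I$ partition $I$. At most $18$ of them have any given level $j$, and only levels with $g_j\le|I|$ occur. Summing the bounds $\sqrt{2g_j}$ gives 1).

For 2), write $s=\sum_jd_jg_j$ with $0\le d_j<r_{j+1}$. Then $[0,s)$ is the disjoint union, over $j$ and $0\le d<d_j$, of the blocks of level $j$ starting at $g_{j+1}\lfloor s/g_{j+1}\rfloor+dg_j$.
\end{proof}

Let $X^{(s)}$ be the cyclic shift of $X$ whose $u$th entry is $X_{(u+s)\bmod g}$. For $0\le s<g$ we have
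\begin{equation}
\label{eqn:shift}
X^{(s)}(z)=z^{-s}\big[X(z)+(z^g-1)X_{<s}(z)\big].
\end{equation}

\begin{definition}
\label{def:inner}
Let $(A,B)=(A_J,B_J)$ and $\ell=2g$. For $0\le s<g$ define words of length $\ell$ by concatenation:
\[
W_s=\big(A^{(s)}\,\big|\,B^{(s)}\big),\quad
W_{g+s}=\big((B^*)^{(s)}\,\big|\,{-(A^*)^{(s)}}\big).
\]
\end{definition}

\begin{lemma}
\label{lem:inner}
The words $W_0,\dots,W_{\ell-1}$ are mutually orthogonal, and $|W_w(z)|=O(\sqrt\ell)$ for $|z|=1$.
\end{lemma}
\begin{proof}
The inner product of $X^{(s)}$ and $X'^{(s')}$ is the coefficient of $z^{s-s'}$ in $X(z)X'(1/z)$, reduced modulo $z^g-1$. Orthogonality follows from
\begin{align*}
A(z)A(1/z)+B(z)B(1/z)&=2g,\\
A(z)B^*(1/z)-B(z)A^*(1/z)&=0,
\end{align*}
and the first identity for $(B^*,-A^*)$. The bound follows from (\ref{eqn:shift}) and Lemma~\ref{lem:partial}.
\end{proof}

\section{Lines and Their Restrictions}
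\label{sec:lines}
From now on $\ell=2g$ is sufficiently large, $p$ is a prime with $g<p\le\ell$, and
\[
\delta=(\log\ell)^{-3}.
\]
Fix a positive integer $q'\le p$. For $0\le\sigma,\tau<p$ consider the lattice and the {\em line}
\begin{align*}
\Lambda_\sigma&=\{(v,w)\in\Z^2:\ w\equiv\sigma v\pmod p\},\\
L_{\sigma,\tau}&=\big((0,\tau)+\Lambda_\sigma\big)\cap\big([0,q')\times[0,p)\big).
\end{align*}
A line has exactly one point for each $v\in[0,q')$, and two lines with different $(\sigma,\tau)$ share at most one point.

\begin{definition}
A slope $\sigma$ is {\em admissible} if $\Lambda_\sigma$ has no nonzero vector of length less than $2/\delta$.
\end{definition}

A nonzero vector of length less than $p$ lies in at most one $\Lambda_\sigma$. Hence all but $O(\delta^{-2})$ slopes are admissible. The slope $0$ is not admissible.

\begin{lemma}
\label{lem:cubes}
Let $\sigma$ be admissible. There are an integer $M=2^k$ with
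\[
\delta^2p/5\le M\le\delta^2p,
\]
vectors $\omega_1,\omega_2\in\Z^2$, and an injective map $t(\bix)=\sum_{\alpha}x_\alpha t_\alpha$ from $\{0,1\}^k$ to $\Z^2$, with image $\Pi$, such that the following holds. For each $\tau$ there are disjoint sets $\Gamma_0,\Gamma_1\subset\Z^2$ with these properties.
\begin{enumerate}
\item The cubes $\gamma+\Pi$, $\gamma\in\Gamma_0\cup\Gamma_1$, are disjoint subsets of $L_{\sigma,\tau}$ and cover all but $O(\delta p)$ of its points.
\item For $\gamma\in\Gamma_h$, the second coordinates of the points of $\gamma+\Pi$ lie in $[hg,hg+g)$ and differ by at most $2\delta p$.
\item Each $\gamma\in\Gamma_0\cup\Gamma_1$ equals $(0,\tau)+i_1\omega_1+i_2\omega_2$ for integers $i_1,i_2$ of magnitude at most $4/\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a Lagrange-reduced basis $b_1,b_2$ of $\Lambda_\sigma$. Then $|b_1|\le|b_2|$, and the angle between them lies in $[\pi/3,2\pi/3]$. Since the determinant is $p$,
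\[
p\le|b_1||b_2|\le2p/\sqrt3 .
\]
Admissibility gives $|b_2|\le\delta p$. We can therefore choose powers of two $M_1,M_2\ge1$ with $\delta p/2<M_\nu|b_\nu|\le\delta p$. Their product $M$ satisfies the stated bounds. Put $\omega_\nu=M_\nu b_\nu$ and
\[
\Pi=\{y_1b_1+y_2b_2:\ y_\nu\in\Z,\ 0\le y_\nu<M_\nu\}.
\]
Expanding $y_1$ and $y_2$ in binary defines $t$.

The translates $\gamma+\Pi$ with $\gamma\in(0,\tau)+\Z\omega_1+\Z\omega_2$ partition $(0,\tau)+\Lambda_\sigma$, and each has diameter at most $2\delta p$. Let $\Gamma_0$ index those contained in $[0,q')\times[0,g)$, and let $\Gamma_1$ index those contained in $[0,q')\times[g,p)$. This gives 2).

If $(v,w)\in L_{\sigma,\tau}$ is not covered, then $v$ is within $2\delta p$ of $0$ or $q'$, or $w$ is within $2\delta p$ of $0$, $g$, or $p$. Since $\sigma\ne0$, each value of either coordinate occurs at most once on the line. This proves 1).

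Finally, $\gamma\in\Gamma_0\cup\Gamma_1$ lies on the line, so $|\gamma-(0,\tau)|\le\sqrt2\,p$. The angle condition gives $|\gamma-(0,\tau)|\ge|i_\nu|\,|\omega_\nu|\sqrt3/2$ for $\nu=1,2$, and 3) follows.
\end{proof}

Put $G=81\delta^{-2}$. Then $|\Gamma_h|\le G$ and $MG\le81p$.

We regard a word as a sequence of {\em columns} of length $\ell$, where column $v$ occupies the positions $\ell v,\dots,\ell v+\ell-1$. Given $\bic\in\{0,1\}^k$ and signs $\varepsilon_\gamma$, we fill the columns met by the cubes as follows:
\begin{equation}
\label{eqn:fill}
\begin{array}{l}
\mbox{if }(v,w)=\gamma+t(\bix)\mbox{ with }\gamma\in\Gamma_0\cup\Gamma_1,\\[2pt]
\mbox{then column $v$ is }\ \varepsilon_\gamma(-1)^{f_\bic(\bix)}\,W_w .
\end{array}
\end{equation}
On each cube the column signs thus form a Golay sequence. The next theorem is the main estimate of this paper.

\begin{theorem}
\label{thm:envelope}
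Let $\sigma$ be admissible. For all $\tau$ and $\bic$ there are signs $\varepsilon_\gamma$ such that the word $F$, given by (\ref{eqn:fill}) and zero in all other columns, satisfies $\max_{|z|=1}|F(z)|=O(\ell)$.
\end{theorem}
\begin{proof}
We treat $\Gamma_0$ and $\Gamma_1$ separately, so fix $h$. Let $X$ be one of the two sequences whose shifts make up $W_{hg},\dots,W_{hg+g-1}$, and put
\[
Y_s(z)=X(z)+(z^g-1)X_{<s}(z).
\]
Write $N(v,w)=\ell v-w$, and let $s(\gamma,\bix)+hg$ be the second coordinate of $\gamma+t(\bix)$. By (\ref{eqn:shift}), the contribution of $\Gamma_h$ and $X$ to $F(z)$ is a power of $z$ times
\[
S=\sum_{\gamma\in\Gamma_h}\varepsilon_\gamma z^{N(\gamma)}\sum_\bix(-1)^{f_\bic(\bix)}z^{N(t(\bix))}\,Y_{s(\gamma,\bix)}(z).
\]
It suffices to choose the signs so that $|S|=O(\ell)$ on the unit circle for both choices of $X$.

Let $s_\gamma$ and $s'_\gamma$ be the minimum and the maximum of $s(\gamma,\bix)$ over $\bix$. We split $S=S_1+S_2$, where
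\[
S_1=H(z)\sum_\gamma\varepsilon_\gamma z^{N(\gamma)}Y_{s_\gamma}(z),\quad
S_2=\sum_\gamma\varepsilon_\gamma E_\gamma(z),
\]
with $H(z)=\sum_\bix(-1)^{f_\bic(\bix)}z^{N(t(\bix))}$ and
\begin{multline*}
E_\gamma(z)=z^{N(\gamma)}(z^g-1)\sum_\bix(-1)^{f_\bic(\bix)}z^{N(t(\bix))}\\
\times\sum_{s_\gamma\le y<s(\gamma,\bix)}X_yz^y .
\end{multline*}
Since $N(t(\bix))$ is linear in $\bix$, Lemma~\ref{lem:path} gives $|H(z)|\le\sqrt{2M}$.

{\itshape Step 1: A bound for $E_\gamma$.}
Put $\Delta(\theta)=\sum_{i=1}^\ell\e(i\theta)$, so that $\int_0^1|\Delta|=O(\log\ell)$. For integers $0\le y,s<g$, the integral $\int_0^1\Delta(\theta)\e((y-s)\theta)\,d\theta$ is $1$ if $y<s$ and $0$ otherwise. Hence the double sum in $E_\gamma$ equals
\begin{multline*}
\int_0^1\Delta(\theta)\Big(\sum_\bix(-1)^{f_\bic(\bix)}z^{N(t(\bix))}\e(-s(\gamma,\bix)\theta)\Big)\\
\times\Big(\sum_{s_\gamma\le y<s'_\gamma}X_yz^y\e(y\theta)\Big)\,d\theta .
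\end{multline*}
As $s(\gamma,\bix)$ is affine in $\bix$, the first bracket has magnitude at most $\sqrt{2M}$ by Lemma~\ref{lem:path}. The second is $O(\sqrt{\delta p})$ by Lemmas~\ref{lem:partial} and~\ref{lem:cubes}. Thus, for a suitable absolute constant $K_0$ and all $\gamma$ and $|z|=1$,
\[
|E_\gamma(z)|\le E:=K_0\sqrt{M\delta p}\,\log\ell .
\]
The exponents of $z$ in $E_\gamma$ lie in $[-\ell,\ell^2+\ell]$, an interval of length at most $2\ell^2$.

{\itshape Step 2: Choice of the signs.}
Let $(i_1,i_2)$ be the coordinates of $\gamma$ from Lemma~\ref{lem:cubes}, and put $R_j=g/g_j\ge2^{J-j}$. With the numbers $\kappa_{j,d,U}$ of Lemma~\ref{lem:partial}, define
\begin{align*}
T&=\sum_\gamma\varepsilon_\gamma\,\e(i_1\phi_1+i_2\phi_2),\\
T_{j,d,U}&=\sum_\gamma\varepsilon_\gamma\,\kappa_{j,d,U}(s_\gamma)\,\e\Big(i_1\phi_1+i_2\phi_2+\Big\lfloor\frac{s_\gamma}{g_{j+1}}\Big\rfloor\phi_3\Big).
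\end{align*}
The frequencies in $\phi_1$ and $\phi_2$ lie in an interval of length $8/\delta$. Those in $\phi_3$ lie in $[0,R_j]$.

At any fixed argument, each of $T$, $T_{j,d,U}$, and $S_2/E$ has the form $\sum_\gamma\varepsilon_\gamma u(\gamma)$ with $|u|\le1$. We apply Lemma~\ref{lem:signs} to all the functions $u$ that arise on the grids of Lemma~\ref{lem:grid}, for both choices of $X$, with the following weights:
\begin{itemize}
\item $\lambda^2=1$ for the $O(G)$ grid points of $T$;
\item $\lambda^2=1+2\log R_j$ for the $O(GR_j)$ grid points of each $T_{j,d,U}$;
\item $\lambda^2=2\log\ell$ for the $14\ell^2$ grid points of $S_2/E$.
\end{itemize}
For each $j$ there are at most $36$ pairs $(d,U)$. Therefore
\[
\sum\exp(-\lambda^2)=O\Big(G+G\sum_jR_j^{-1}+1\Big)=O(G).
\]
Lemmas~\ref{lem:signs} and~\ref{lem:grid} now give signs such that, at all arguments,
\begin{gather*}
|T|=O(\sqrt G),\qquad|T_{j,d,U}|=O\Big(\sqrt{G(1+\log R_j)}\Big),\\
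|S_2|=O\big(E\sqrt{G\log\ell}\big).
\end{gather*}

{\itshape Step 3: Summation.}
Since $MG\le81p$ and $\delta=(\log\ell)^{-3}$,
\[
|S_2|=O\big(p\,\delta^{1/2}(\log\ell)^{3/2}\big)=O(\ell).
\]
For $S_1$, choose $\phi_1,\phi_2$ with $\e(\phi_\nu)=z^{N(\omega_\nu)}$. Then $z^{N(\gamma)}=z^{-\tau}\e(i_1\phi_1+i_2\phi_2)$. Expand $X_{<s_\gamma}$ by Lemma~\ref{lem:partial}, taking $\e(\phi_3)=z^{g_{j+1}}$ at level $j$. This gives
\begin{align*}
|S_1|&\le\sqrt{2M}\Big(\sqrt{2g}\,|T|+2\sum_{j,d,U}\sqrt{2g/R_j}\;|T_{j,d,U}|\Big)\\
&=O\bigg(\sqrt{MGg}\,\Big(1+\sum_j\sqrt{\frac{1+\log R_j}{R_j}}\Big)\bigg).
\end{align*}
The last sum is bounded because $R_j\ge2^{J-j}$. Hence $|S_1|=O(\ell)$, as required.
\end{proof}

\section{Codes with Low PMEPR and Low Coherence}
\label{sec:codes}
Keep $\ell$, $p$, and $\delta$ as in Section~\ref{sec:lines}, and let $M_0$ be the largest power of two not exceeding $\delta^2p$. Let $q$ be a multiple of $M_0$ with
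\[
\ell/2\le q\le\min\{\ell,(1+\delta)p\},
\]
and put $q'=\min\{p,q\}$. We call a map
\[
P:\{0,\dots,q-1\}\to\{0,\dots,\ell-1\}
\]
{\em admissible} if its graph over $0\le v<q'$ is a line $L_{\sigma,\tau}$ with admissible slope.

\begin{theorem}
\label{thm:main}
Let $\F$ be a set of admissible maps, any two of which agree in at most one place. Then there is a binary code of length $q\ell$ with at least $|\F|\,\delta^2p/5$ words and PMEPR $O(1)$, in which distinct words have inner product $0$ or $\pm\ell$.
\end{theorem}
\begin{proof}
Fix $P\in\F$ and apply Lemma~\ref{lem:cubes} to its line. We construct one word for each of the $M$ vectors $\bic$. The columns met by the cubes are filled according to (\ref{eqn:fill}), with the signs of Theorem~\ref{thm:envelope}.

Let $V$ be the set of the remaining columns. Then $|V|=O(\delta p)$, and $M$ divides $|V|$ because $M$ divides $q$. Split $V$ into groups of size $M$, and label the columns of each group bijectively by vectors $\bix_v\in\{0,1\}^k$. Fill column $v\in V$ with
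\[
\eta_v(-1)^{f_\bic(\bix_v)}W_{P(v)},
\]
where the signs $\eta_v$ do not depend on $\bic$. These columns contribute
\[
\sum_{v\in V}\eta_v(-1)^{f_\bic(\bix_v)}z^{\ell v}W_{P(v)}(z)
\]
to the envelope, and each term is $O(\sqrt\ell)$ by Lemma~\ref{lem:inner}. Divide by this bound and apply Lemma~\ref{lem:signs} to all $M$ vectors $\bic$ and all $7\ell^2$ grid points at once, with $\lambda^2=4\log\ell$. By Lemma~\ref{lem:grid} we obtain signs $\eta_v$ for which the contribution is $O(\sqrt{\ell\,\delta p\log\ell})=O(\ell)$ for all $\bic$ and $|z|=1$. Every word therefore has envelope $O(\ell)$. Its length is at least $\ell^2/2$, so its PMEPR is $O(1)$.

It remains to compute the inner products. Column $v$ of a word belonging to $P$ is $\pm W_{P(v)}$. If two words belong to different maps, then by Lemma~\ref{lem:inner} at most one column contributes, and it contributes $\pm\ell$. If they belong to the same map and to $\bic\ne\bic'$, then each cube and each group contributes
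\[
\pm\ell\sum_\bix(-1)^{f_\bic(\bix)+f_{\bic'}(\bix)}=0 .
\]
In particular all the words are distinct. There are $M\ge\delta^2p/5$ of them for each $P$.
\end{proof}

We now specify three classes of codes. In each case $n$ is sufficiently large and $\log\ell=(\frac12+o(1))\log n$, so that
\begin{equation}
\label{eqn:delta}
\delta^2=(64+o(1))(\log n)^{-6}.
\end{equation}

{\itshape Class I Codes:}
Let $n=2^m$ with $m$ odd. Take $\ell=\sqrt{2n}$, $q=\ell/2$, and any prime $p$ with $\ell/2<p\le\ell$. Let $\F$ consist of all lines with admissible slope, so that $|\F|=(1-o(1))p^2$. Since $p>\sqrt{n/2}$, Theorem~\ref{thm:main} and (\ref{eqn:delta}) give at least $n^{3/2}/(\log n)^6$ words. Their inner products are $0$ or $\pm\sqrt{2n}$.

{\itshape Class II Codes:}
Let $n=2^m$ with $m$ even, and take $q=\ell=\sqrt n$. For all large $x$ the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}. Choose such a prime $p$ for $x=\ell$, and choose a prime $\rho$ with $\ell^{0.525}\le\rho\le2\ell^{0.525}$. Select distinct admissible slopes $\sigma_i$ for $0\le i<\lfloor\ell/\rho\rfloor$.

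Since $p\le\rho^2$, each $\tau\in[0,p)$ can be written as $\tau_1\rho+\tau_2$ with $0\le\tau_1,\tau_2<\rho$. Define
\[
P_{i,\tau}(v)=\left\{\begin{array}{ll}
(\sigma_iv+\tau)\bmod p,&v<p,\\
i\rho+\big((\tau_1v+\tau_2)\bmod\rho\big),&p\le v<\ell .
\end{array}\right.
\]
Two maps with different $i$ agree at most once for $v<p$ and never for $v\ge p$. Two distinct maps with the same $i$ never agree for $v<p$. They agree at most once for $v\ge p$, because $\ell-p\le\rho$. Theorem~\ref{thm:main} gives at least
\[
\lfloor\ell/\rho\rfloor\,\delta^2p^2/5\ge n^{1.2375-o(1)}\ge n^{1.23}
\]
words. Their inner products are $0$ or $\pm\sqrt n$.

{\itshape Class III Codes:}
Let $n$ be arbitrary. Let $p$ be the least prime not below $\sqrt n$, and let $g$ be the least integer of the form $2^a10^b$ with $\ell=2g\ge p$. By the prime number theorem and the irrationality of $\log10/\log2$, both $p$ and $\ell$ are $(1+o(1))\sqrt n$. Let $q$ be the largest multiple of $M_0$ with $q\ell\le n$. Then $q\le p$ and $q=(1-o(1))\sqrt n$. Using all lines with admissible slope, we obtain from Theorem~\ref{thm:main} and (\ref{eqn:delta}) at least $n^{3/2}/(\log n)^6$ words of length $q\ell$. There are at most $n^2$ of them.

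It remains to append a tail of length $Z=n-q\ell=O(\delta^2n)$ to each word. If $Z>0$, choose the tails one after another by Lemma~\ref{lem:signs}, with $\lambda^2=3\log n$. As test functions use all previous tails and the vectors $(z^i)_{0\le i<Z}$ for the $7Z$ grid points $z$. The envelopes and the mutual inner products of the tails are then $O(\sqrt{Z\log n})=o(\sqrt n)$. The extended words have PMEPR $O(1)$ and inner products of magnitude at most $\ell+o(\sqrt n)$.

We have proved the following.

\begin{corollary}
\label{cor:main}
There is an absolute constant $K$ such that, for every sufficiently large $n$, some code $\C\subseteq\{-1,1\}^n$ satisfies
\[
|\C|\ge\frac{n^{3/2}}{(\log n)^6},\quad
\mu(\C)\le\frac{1+o(1)}{\sqrt n},\quad
\PMEPR(\C)\le K.
\]
If $n=2^m$ with $m$ odd, the same size and PMEPR are possible with all inner products of distinct words in $\{0,\pm\sqrt{2n}\}$. If $m$ is even, there is a code of size at least $n^{1.23}$ and PMEPR at most $K$ with all such inner products in $\{0,\pm\sqrt n\}$.
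\end{corollary}

{\itshape Remarks:} We compare the construction with earlier ones.
\begin{trivlist}
\item[ 1)] With $2^k$ restricted pieces, the PMEPR bound in \cite{SF} is $2^{k+1}$. We have about $(\log n)^6$ pieces, so a bound of this type would not be constant. Our pieces are translates of one cube along a lattice, and this is why one sign per piece suffices to keep their sum small. Sign selection by discrepancy theory was used for PMEPR reduction in \cite{SH}.
\item[ 2)] Combining lines with an orthogonal inner code is a known way to obtain low correlation. See \cite{Pat98} for sequence sets and \cite{WB} for mutually unbiased bases. What is new here is that the column signs can be chosen to bound the envelope, while many orthogonal sign patterns are kept on every line.
\item[ 3)] Adjoining the negatives of the Class III words gives a binary code with PMEPR at most $K$ and minimum Hamming distance at least $n/2-(\frac12+o(1))\sqrt n$. Up to the logarithmic factor in the size, these are asymptotically the parameters of the small Kasami code.
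\end{trivlist}

\section{Conclusion}
\label{sec:conclusion}
Binary codes with bounded PMEPR and asymptotically optimal coherence can have overloading factor $n^{1/2-o(1)}$, where earlier constructions gave at most a power of $\log n$. The result is asymptotic. We have not evaluated $K$, and we do not claim the value $2$ of the Golay cosets. The signs come from a discrepancy theorem rather than from a closed formula, and our codes are not unions of complete orthonormal bases. Without any PMEPR constraint, the Kerdock code gives $n^2/2$ words with coherence $1/\sqrt n$. Whether the exponent $3/2$ can be raised to $2$ with bounded PMEPR remains open.

\end{document}
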